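\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.85in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{conj}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{quest}[lemma]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\TT}{\mathbb T}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Rational spherical tetrahedra: \\ four families, and finitely many exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We classify, up to finitely many sporadic examples, the spherical tetrahedra with rational dihedral angles that are scissors congruent to a lune, and those that have rational edge lengths. No symmetry is assumed. Up to a finite group of operations, the former make up four continuous families and the latter three, one of which appears to be new. This extends the classification of Pythagorean quadruples by Kolpakov and Robins. All these tetrahedra have rational volume, and under a standard conjecture on the Cheeger--Chern--Simons class no other tetrahedron with rational angles does.
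\end{abstract}

\section{Introduction}

Let $T$ be a tetrahedron in the unit sphere $\Sp^3$, with faces numbered from $1$ to $4$. The faces $i$ and $j$ meet along an edge of length $\ell_{ij}$, at a dihedral angle $\alpha_{ij}$. We list both in the order $(12,34,13,24,14,23)$. An angle or a length is \textit{rational} if it lies in $\pi\Q$, a volume is rational if it lies in $\pi^2\Q$, and $T$ is rational if its dihedral angles are.

Cheeger and Simons \cite{CS} asked whether rational tetrahedra have rational volume, expecting that most do not. Kolpakov and Robins \cite{KR} obtained many positive examples among the $\Z_2$-symmetric tetrahedra, whose angles are $(r,s,p,p,q,q)$. They imposed the \textit{Pythagorean} equation
\[
\cos p\cos q+\cos\tfrac{r+s}2\cos\tfrac{r-s}2=0,
\]
whose rational solutions have rational edge lengths and rational volume. Their main theorem lists the solutions as $42$ continuous families and $59$ sporadic instances.

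A \textit{lune} is a region of $\Sp^3$ bounded by two great hemispheres with a common boundary circle. We call $T$ \textit{rectifiable} if it is scissors congruent to a lune. If $T$ is also rational, then its Dehn invariant vanishes, so the lune has a rational angle and $\Vol T$ is rational.

\begin{quest}\label{q}
Without any symmetry or equation imposed, which rational tetrahedra have rational edge lengths? Which are rectifiable? Which have rational volume?
\end{quest}

Two tetrahedra are \textit{equivalent} if they are related by a sequence of the following operations: renumbering the faces; passing to a neighbouring tetrahedron cut out by the same four great spheres, which replaces the three angles along one face by their supplements; and the Regge symmetry. The latter fixes $\alpha_{12},\alpha_{34}$ and subtracts each of the other four angles from their half-sum. It acts in the same way on edge lengths and preserves volume \cite{AI}. These operations generate a group of order $1152$ \cite[\S4]{KKPR}.

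\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|c|c|c}
no.& Dihedral angles& Domain& Volume\\ \hline
1& $(\alpha,\frac\pi2,\beta,\frac\pi2,\frac\pi2,\gamma)$& angles of a spherical triangle& $\frac\pi4(\alpha+\beta+\gamma-\pi)$\\
2& $(\alpha,\beta,\frac\pi2,\frac\pi2,\frac\pi2,\frac\pi2)$& $0<\alpha,\beta<\pi$& $\frac12\alpha\beta$\\
3a& $(\frac{2\pi}3,\frac{2\pi}3,t,\frac\pi2,t,t)$& $\frac\pi6<t<\frac{5\pi}6$& $\frac1{144}(6t-\pi)(6t+13\pi)$\\
3b& $(\frac{2\pi}3+2t,\frac{2\pi}3-2t,\frac\pi4-t,\frac\pi4-t,\frac\pi4+t,\frac\pi4+t)$& $|t|<\frac\pi{12}$& $\frac{\pi^2}{144}-t^2$\\
4& $(\frac\pi2,\frac{2\pi}3,\frac\pi3,t,\pi-2t,t)$& $\frac\pi6<t<\frac\pi2$& $\frac1{16}(6t-\pi)(\pi-2t)$
\end{tabular}
\caption{The four families. Rows 3a and 3b are two arcs of one family.}\label{tab}
\end{table}

\begin{teo}\label{main}
\textup{(i)} Every rational tetrahedron equivalent to one in Table~\ref{tab} is rectifiable. Only finitely many other rational tetrahedra are rectifiable.

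\textup{(ii)} Every rational tetrahedron equivalent to one in rows 2--4 has rational edge lengths. Only finitely many other rational tetrahedra have rational edge lengths, and they too are rectifiable.
\end{teo}

Thus the number of rectifiable tetrahedra with angles in $\frac\pi N\Z$ is $O(N^3)$, out of a total of order $N^6$. The $42$ families of \cite{KR} fall under rows 2, 3a and 3b. For $t\ne\pi/3$, the tetrahedra of row 4 are not equivalent to $\Z_2$-symmetric ones.

The volumes in Table~\ref{tab}, like those in \cite{KR}, are polynomials in the parameters. This property characterises the table exactly.

\begin{teo}\label{poly}
Let $T_t$, for $t$ in an open interval, be tetrahedra with dihedral angles $\alpha^0+t\nu$, where $\alpha^0\in\pi\Q^6$ and $0\neq\nu\in\Q^6$. Then $\Vol T_t$ is a polynomial in $t$ if and only if every $T_t$ is equivalent to a tetrahedron in Table~\ref{tab}.
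\end{teo}

Both theorems are unconditional. The last part of Question~\ref{q} also needs an input from transcendence theory, namely the following form of Ramakrishnan's conjecture, cf.\ \cite{Dupont,Neumann}. Homology of groups is always that of the underlying discrete groups.

\begin{conj}\label{ram}
If the Cheeger--Chern--Simons homomorphism $\hat c\colon H_3(SL_2(\overline\Q))\to\C/\Z$ takes a value in $\Q/\Z$ on a class, then that class is torsion.
\end{conj}

\begin{teo}\label{vol}
Assume Conjecture~\ref{ram}. Then, with finitely many exceptions, a rational tetrahedron has rational volume if and only if it is equivalent to one in Table~\ref{tab}.
\end{teo}

Conjecture~\ref{ram} follows from the period conjecture for mixed Tate motives. Very general period theorems have just been announced in \cite{OA}. We have not checked them, and keep the conjecture as a hypothesis. We also stress that, whereas \cite{KR} lists the sporadic Pythagorean quadruples, we prove the finiteness of our exceptions without listing them.

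The Euclidean tetrahedra with rational angles were classified by Kedlaya, Kolpakov, Poonen and Rubinstein \cite{KKPR}. Their angles satisfy an algebraic equation, while ours fill an open set, and the equation is replaced by the vanishing of a sum of dilogarithms at all Galois conjugates. The use of Galois conjugates to study scissors classes of rational tetrahedra is due to Dupont and Sah \cite{DS}. The $W(D_6)$-symmetry below appears in \cite{DL,KKPR}. Our formulas for lengths and volumes are variants of those of Cho and Kim \cite{CK}, Murakami \cite{Mur} and Rudenko \cite{Rud}, and we use equidistribution much as McMullen \cite{McM} does for triangles. The main new step is Theorem~\ref{lines}, which determines all continuous families. No computer calculation is involved.

\section{Sextuples of dihedral angles}

Put $\theta_{ij}=\pi-\alpha_{ij}$, $g_{ij}=\cos\theta_{ij}$ and $g_{ii}=1$. A point $\theta\in(0,\pi)^6$ comes from a tetrahedron exactly when $G=(g_{ij})$ is positive definite. Let $G_{ijk}$ be the principal minors of order three and $C_{kl}$ the cofactors. We use the classical formulas, with $\{i,j,k,l\}=\{1,2,3,4\}$,
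\begin{equation}\label{len}
\cos\ell_{ij}=\frac{C_{kl}}{\sqrt{G_{ijk}G_{ijl}}},\qquad
\sin\ell_{ij}=\frac{\sqrt{\det G}\,\sin\theta_{ij}}{\sqrt{G_{ijk}G_{ijl}}},\qquad
d\Vol=-\frac12\sum\ell_{ij}\,d\theta_{ij}.
\end{equation}
For arbitrary $\theta\in\R^6$ set
\[
x=(\theta_{12}+\theta_{34},\ \theta_{12}-\theta_{34},\ \theta_{13}+\theta_{24},\ \theta_{13}-\theta_{24},\ \theta_{23}+\theta_{14},\ \theta_{23}-\theta_{14}),
\]
$z_k=e^{ix_k}$ and $Y_k=2\cos x_k$. Expanding the determinant gives
\begin{equation}\label{Delta}
\Delta:=16\det G=\sum_kY_k^2-2\sum_{j<k}Y_jY_k-32+4\sum\chi,
\end{equation}
where $\chi$ runs over the $32$ functions $\exp\frac i2(\pm x_1\pm\dots\pm x_6)$ with an even number of minus signs. Hence $\Delta$ is invariant under the group $W=W(D_6)$, of order $23040$, of permutations and even sign changes of the $x_k$. This group contains each reflection $\theta_{ij}\mapsto-\theta_{ij}$.

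Our main coordinates are
\[
u_k=e^{i\varphi_k},\qquad\varphi_k=x_k-\tfrac14(x_1+\dots+x_6),\qquad U_k=u_k+u_k^{-1}.
\]
Let $e_1,\dots,e_6$ be the elementary symmetric functions of the $u_k$, and write $q=e_6$. Then $u_ju_k=qz_jz_k$ for all $j,k$, and the functions $\chi$ are $q^{\pm1}$ and $(u_ju_k)^{\pm1}$, $j\neq k$. So $W$ acts on the torus $\TT=\{u\in(\Sp^1)^6\}/\pm1$, and rational tetrahedra give torsion points of $\TT$. Shifting two of the $x_k$ by $\pm2\pi$ does not change the point. A point is \textit{regular} if no $\chi$ equals $1$.

We have $q(\sum Y_k)^2=(e_1+e_5)^2$, $q\sum_{j<k}Y_jY_k=e_2+qe_4+e_1e_5-6q$ and $q\sum\chi=1+e_4+qe_2+q^2$. Therefore $q\Delta$ is the discriminant of
\[
P(\eta)=(1-q)\eta^2-(e_1-e_5)\eta-(1-e_2+e_4-q).
\]
If $q=1$, then $\Delta=(e_1-\bar e_1)^2\le0$. By symmetry, all points with $\Delta>0$ are regular. Direct expansion, followed by the substitution $y=u_k$, shows that
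\begin{equation}\label{Pid}
\prod_k(y-u_k)-\prod_k(1-u_ky)=y^2(y^2-1)P(y+y^{-1}),\qquad P(U_k)=u_k^{-2}\prod_{j\ne k}(1-u_ju_k).
\end{equation}
At a regular point let $\eta_j=y_j+y_j^{-1}$, $j=1,2$, be the roots of $P$, and put
\[
r_k=\frac{U_k-\eta_1}{U_k-\eta_2}.
\]
The polynomial $P/(1-q)$ is real on $\TT$, and $(\eta_1-\eta_2)^2=-\Delta/|1-q|^2$. Thus $|r_k|=1$ where $\Delta\ge0$, and $r_k$ is real where $\Delta\le0$. From \eqref{Pid} and the definition we get
\begin{equation}\label{rid}
r_k+r_k^{-1}-2=\frac{q\Delta\,u_k^2}{(1-q)\prod_{j\ne k}(1-u_ju_k)},\qquad
\frac1{1-r_j}-\frac1{1-r_k}=\frac{U_j-U_k}{\eta_1-\eta_2}.
\end{equation}
Moreover $\prod_k(1-u_ky_j)=y_j^6\prod_k(1-u_k/y_j)$. Hence any alternating pairing $\{\,,\}$ that turns products into sums satisfies
\begin{equation}\label{wedge}
\sum_{k,\pm}\Big(\{u_ky_1^{\pm1},1-u_ky_1^{\pm1}\}-\{u_ky_2^{\pm1},1-u_ky_2^{\pm1}\}\Big)=\sum_k\{u_k,r_k\}.
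\end{equation}

\begin{prop}\label{equiv}
Two tetrahedra are equivalent if and only if their points in $\TT$ lie in the same $W$-orbit.
\end{prop}

\begin{proof}
Let $\Gamma$ be the group of affine maps of $\R^6$ that lift the action of $W$ on $\TT$. It contains the three operations. The tetrahedra form a connected component $S$ of $\{\Delta>0\}\subset\R^6$. An element of $\Gamma$ taking one tetrahedron to another therefore preserves $S$. It then fixes the right-angled tetrahedron, the unique maximum of $\Delta$ on $S$. The $W$-orbit of this tetrahedron contains the $20$ points of $\TT$ obtained by permuting $(c,c,c,-c,-c,-c)$, $c^2=\pm i$. So its stabiliser has order at most $1152$, and is generated by the three operations.
\end{proof}

\begin{prop}\label{lengths}
On $S$, for a suitable order of $\eta_1,\eta_2$, the forms $\sum\log r_k\,d\varphi_k$ and $2i\sum\ell_{ij}\,d\theta_{ij}$ differ by a combination of the $d\theta_{ij}$ with coefficients in $\pi i\Z$.
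\end{prop}

\begin{proof}
Both forms are closed, by \eqref{len} and by \eqref{wedge} for the pairing $d\log f\wedge d\log g$. The coefficient of $d\theta_{34}$ in the first is $\log(r_1/r_2)$, and \eqref{Pid} gives
\[
\frac{(r_1-r_2)^2}{r_1r_2}=\frac{q\Delta\,(u_1-u_2)^2}{\prod_{j\ge3}(1-u_1u_j)(1-u_2u_j)}.
\]
The factors with $j=3,4$ multiply to $-4e^{-2i\theta_{23}}G_{234}$, and those with $j=5,6$ to $-4e^{-2i\theta_{13}}G_{134}$. Also $q(u_1-u_2)^2=-4e^{-2i(\theta_{13}+\theta_{23})}\sin^2\theta_{34}$. So the quotient equals $-4\sin^2\ell_{34}$, and $r_1/r_2=e^{\pm2i\ell_{34}}$. Likewise $r_3/r_4=e^{\pm2i\ell_{24}}$ and $r_5/r_6=e^{\pm2i\ell_{14}}$. The three signs agree, because the forms are closed and $\ell_{34}$ depends on both $\theta_{14}$ and $\theta_{24}$. Order the roots so that the signs are positive.

By closedness again, the other three coefficients of the difference do not depend on $\theta_{14},\theta_{24},\theta_{34}$. To evaluate them, move the fourth face so that $T$ shrinks to the opposite vertex, with a Euclidean tetrahedron as its limiting shape. The limit is a regular point with $\Delta=0$, so all $r_k\to1$ while all $\ell_{ij}\to0$.
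\end{proof}

Put $\langle f,g\rangle=\log|f|\,d\arg g-\log|g|\,d\arg f$. The Bloch--Wigner dilogarithm $D$ is continuous and bounded on $\C$, with $dD(z)=\langle z,1-z\rangle$ and $D(\bar z)=D(1/z)=-D(z)$. Define
\[
B=\sum_k\big(D(u_ky_1)+D(u_k/y_1)-D(u_ky_2)-D(u_k/y_2)\big).
\]
This makes sense for all regular $\theta\in\C^6$, once a sign of $\sqrt{\det G}$, that is, an order of the roots, is chosen. By \eqref{wedge}, Proposition~\ref{lengths} and analytic continuation,
\begin{equation}\label{dB}
dB=\sum_k\langle u_k,r_k\rangle=\sum_{i<j}\langle e^{2i\theta_{ij}},e^{i\ell_{ij}}\rangle\qquad\text{where }\Delta\ne0.
\end{equation}

\begin{prop}\label{b}
The function $b=|B|$ on the regular part of $\TT$ is continuous and $W$-invariant. It vanishes where $\Delta\ge0$.
\end{prop}

\begin{proof}
Continuity and invariance under permutations of the $x_k$ are clear. The reflection $\theta_{12}\mapsto-\theta_{12}$, with $\sqrt{\det G}$ kept fixed, inverts $e^{2i\ell_{12}}$ and fixes the other $e^{2i\ell_{ij}}$. So it preserves $dB$. The complex double cover defined by $\sqrt{\det G}$ is connected and $B$ is odd on it, so $B$ is preserved too. This reflection and the permutations generate $W$. If $\Delta\ge0$ we may take $y_2=\bar y_1$, and $D(u_k\bar y)=D(u_k/y)$.
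\end{proof}

\subsection{Rational spherical tetrahedra: four continuous families}

Let $\omega=e^{2\pi i/3}$. Consider the following subsets of $\TT$, with parameters ranging over $\Sp^1$:
\begin{align*}
\F_1&:\ (u_1,-u_1,u_3,-u_3,u_5,-u_5),&
\F_2&:\ (u_1,u_2,v,-v,v,-v),\quad u_1u_2v^2=1,\\
\F_3&:\ (-iv^{-2},v,-v,-i,e^{i\pi/6},e^{i\pi/6}),&
\F_4&:\ (\omega v^{-3},v,\omega v,\omega^2v,-\omega^2,\omega^2).
\end{align*}

\begin{prop}\label{fam}
A tetrahedron lies in $W\F_i$ if and only if it is equivalent to one of family $i$ in Table~\ref{tab}. The volumes in the table are correct, and the rational members of rows 2--4 have rational edge lengths. The function $b$ vanishes at the regular points of $\F_1$.
\end{prop}

\begin{proof}
We use Proposition~\ref{equiv}. The set $\F_1$ is the image of $\theta_{14}=\theta_{24}=\theta_{34}=\pi/2$, and $\F_2$ is the image of $\theta_{13}=\theta_{24}=\theta_{14}=\theta_{23}=\pi/2$. The remaining angles can be brought into $[0,\pi]$ by $W$. Where $\Delta>0$ we obtain half the suspension of a triangle, and the join of two arcs. These are rows 1 and 2, and the edges in row 2 are $(\beta,\alpha,\frac\pi2,\frac\pi2,\frac\pi2,\frac\pi2)$. On $\F_1$ we have $e_1=e_5=0$, so we may take $y_2=-y_1$, and the terms of $B$ cancel.

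The set $\F_3$ is given by $x=(-\pi-2\tau,\tau,\tau+\pi,-\frac{2\pi}3,0,0)$. Here $\Delta=(1+2\cos2\tau)^2$, and the $W$-orbit depends only on $\tau$ modulo $\pi$. Up to $W$, rows 3a and 3b are the points with $\tau=\frac\pi2-t$ and $\tau=\frac\pi2+2t$, and they exhaust the two arcs where $\Delta>0$. They are Pythagorean, and extend nos.~9 and 11 of \cite[Appendix B]{KR}. Their volumes and edge lengths are given by \cite[Propositions 2.1 and 2.2]{KR}.

The set $\F_4$ is given by $x=(-3\tau,\tau,\tau+\frac{2\pi}3,\tau-\frac{2\pi}3,\frac\pi6,-\frac{5\pi}6)$. The $W$-orbit depends only on $\tau$ modulo $\pi/3$, and row 4 corresponds to $\tau=t-\frac\pi3$. With $c=\cos t$ and $h=3-4c^2$, the matrix $G$ of row 4 has
\begin{gather*}
\det G=\tfrac14c^2h^2,\qquad G_{123}=G_{234}=\tfrac14h,\qquad G_{124}=G_{134}=c^2h,\\
C_{34}=0,\quad C_{12}=C_{24}=\tfrac14ch,\quad C_{13}=\tfrac12c^2h,\quad C_{23}=c^3h,\quad C_{14}=-\tfrac14h\cos2t.
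\end{gather*}
So $G$ is positive definite on the stated interval and singular at its ends. By \eqref{len} the edges are $(\frac\pi2,\frac\pi3,\frac\pi3,t,t,\pi-2t)$, and $d\Vol=\frac12(\pi-3t)\,dt$. As $t\to\frac\pi6$ the tetrahedron collapses to an arc, which fixes the constant of integration.
\end{proof}

For $t\ne\pi/3$, no $z_k^2$ equals $1$ in row 4. This $W$-invariant property fails for $\Z_2$-symmetric tetrahedra, which justifies the remark after Theorem~\ref{main}.

A \textit{torsion coset} is a translate of a subtorus of $\TT$ by a torsion point, and a \textit{line} is a torsion coset of dimension one. A line is \textit{admissible} if $\Delta>0$ somewhere on it, and $b$ is locally constant along it outside a finite set.

\begin{teo}\label{lines}
Every admissible line lies in $W\F_i$ for some $i$. If $\Delta\ge0$ on the line, one can take $i\in\{2,3,4\}$.
\end{teo}

The proof occupies the rest of this subsection and the next two. Write the line as $x=x^0+nt$ with $x^0\in\pi\Q^6$ and $0\neq n\in4\Z^6$, and put $s=e^{-it}$. A \textit{monomial} is a root of unity times a power of $s$. The symbols $\ord$, $o(\cdot)$ and $f(0)$ refer to Puiseux expansions at $s=0$. The functions $z_k$, $q$ and $u_k$ are monomials, with
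\[
\ord z_k=-n_k,\qquad M:=\ord q=\tfrac12\sum n_k,\qquad d_k:=\ord u_k=\tfrac12M-n_k,\qquad\sum d_k=M.
\]
Neither $\Delta$ nor any $1-\chi$ vanishes identically. By \eqref{dB}, admissibility means that
\[
\Lambda=\prod_kr_k^{d_k}
\]
has modulus $1$ at all but finitely many points of $|s|=1$. Using $W$, we can put the line in \textit{standard position}, $n_1\ge\dots\ge n_5\ge|n_6|$. Then $M>0$ and
\begin{equation}\label{std}
d_1\le\dots\le d_6,\qquad d_1+d_2+d_3+d_4=M-d_5-d_6\ge0.
\end{equation}

\begin{lemma}\label{root}
Theorem~\ref{lines} holds if $n=(n_1,n_1,0,0,0,0)$.
\end{lemma}

\begin{proof}
Only $g=g_{12}$ varies, and $|e^{2i\ell_{12}}|=1$. So $\sin^2\ell_{12}=(1-g^2)\det G/(G_{123}G_{124})$ is bounded for $g\in[-1,1]$. The denominator is a monic quartic in $g$ with roots $\cos(\theta_{13}\pm\theta_{23})$ and $\cos(\theta_{14}\pm\theta_{24})$. The numerator has degree at most four, so the quotient is a non-zero constant. Putting $g=\pm1$ gives
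\begin{equation}\label{gg}
(g_{13}-g_{23})(g_{14}-g_{24})=(g_{13}+g_{23})(g_{14}+g_{24})=0.
\end{equation}
Consequently $C_{34}=-g_{34}(1-g^2)+g_{13}g_{14}+g_{23}g_{24}-g(g_{13}g_{24}+g_{23}g_{14})$ equals $-g_{34}(1-g^2)$.

Suppose $g_{34}=0$. By \eqref{gg}, up to exchanging faces 3 and 4, either $g_{13}=g_{23}=0$, or $g_{13}=g_{23}$ and $g_{14}=-g_{24}$. In the first case face 3 is orthogonal to the others. In the second we may take $\theta_{13}=\theta_{23}$ and $\theta_{24}=\theta_{14}+\pi$, so that $u_2=-u_1$, $u_5=-u_3$, $u_6=-u_4$. In both cases the line lies in $W\F_1$.

If $g_{34}\ne0$, the constancy of $\cos^2\ell_{12}$ gives $G_{123}G_{124}=(1-g^2)^2$. The same holds if $g_{34}=0$ and $\Delta\ge0$. Indeed, $\det G=G_{123}G_{124}/(1-g^2)$ is then a concave quadratic with both roots in $[-1,1]$, and is non-negative on that interval. Now either $G_{123}=G_{124}=1-g^2$, or $\{G_{123},G_{124}\}=\{-(1\pm g)^2\}$. In the first case $g_{13}=g_{23}=g_{14}=g_{24}=0$. In the second these four entries are $\pm1$ with product $-1$, so $z_3=z_4=-z_5=-z_6=\pm1$. In both cases the line lies in $W\F_2$.
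\end{proof}

From now on we exclude the direction of Lemma~\ref{root}.

\subsection{Lines on which $\Delta$ is non-negative}

Here $|r_k|=1$ on the unit circle. By \eqref{rid}, $f_k=r_k+r_k^{-1}-2$ is a non-zero rational function of $s$ whose poles in $\C^*$ lie on that circle, where it takes values in $[-4,0]$. So $f_k$ is a Laurent polynomial, real on the circle, and $\ord f_k\le0$. This holds for every $W$-image of the line.

Start in standard position. If $d_1>0$, then \eqref{rid} gives $\ord f_1=2d_1>0$. Hence $M\le2n_1$, and $\ord\Delta\ge-2n_1$ by \eqref{Delta}. A \textit{frame} will be an image of the line under permutations and even sign changes of $x_2,\dots,x_6$. In any frame put
\[
w_k=(u_1u_k)^{-1}\quad(k\ge2),\qquad H=(1-q)(\eta_1-\eta_2)/u_1,\qquad\text{so that }H^2=\Delta/z_1^2.
\]
Then \eqref{rid} becomes, for $k\ge2$,
\begin{gather}
f_1=\frac{-H^2}{q(1-q)\prod_{j\ge2}(1-w_j)},\qquad
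f_k=\frac{-H^2}{w_k(1-w_k)(1-q)\prod_{j\ne1,k}(1-u_ju_k)},\label{f}\\
\frac1{1-r_1}-\frac1{1-r_k}=\frac{(1-q)(1-w_k)(1-u_k/u_1)}H.\label{rr}
\end{gather}
The changes of frame permute transitively the sixteen monomials $q$, $w_k$ and $u_ju_k$ with $2\le j<k$. Their least order is
\[
m=\tfrac12(n_1-n_2-n_3-n_4-n_5+n_6),
\]
with $n$ in standard position. In a frame with $\ord q=m$, formula \eqref{f} gives $\ord f_1\ge-m$. Thus $m\ge0$, and $n_1\ge n_2+n_3+n_4$. Having excluded Lemma~\ref{root}, we conclude that $n_1>n_2$ and $M<2n_1$. Hence $\Delta=z_1^2(1+o(1))$. We order the roots so that $H(0)=1$. Then $H$ is the same in all frames.

\medskip\noindent\textbf{Case $m>0$.}
We use the following fact. Let $w$ be a monomial of order $d>0$, and let $f$ be a Laurent polynomial with lowest term $w^{-1}$ and values in $[-2,2]$ on the circle. Then $f=w+w^{-1}$. Indeed, the averages of $f$ over $\{w=\pm1\}$ are its constant term plus $\pm2$. So $f=w+w^{-1}$ at these $2d$ points, which is too many zeros for a non-zero difference.

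By \eqref{f}, it follows that $r_1=-q^{\pm1}$ and $r_k=-w_k^{\pm1}$. The right side of \eqref{rr} tends to $1$, so $r_1=-q$ and $r_k=-1/w_k$. Put $A=qw_k=(z_1z_k)^{-1}$, $A'=z_k/z_1$ and $\sigma_k=\sum_{j\ne1,k}x_j$, so that $q/w_k=e^{-i\sigma_k}$. Then \eqref{rr} reads
\begin{equation}\label{H}
H=\frac{(1-q^2)(1-w_k^2)(1-A')}{1-A}=(1-A)(1-A')\Big(1+(2-2\cos\sigma_k)\frac A{(1-A)^2}\Big).
\end{equation}
So $\cos\sigma_k$ is unchanged when two of its four summands change sign. As this holds in every frame,
\[
\sin(x_a\pm x_b)\,\sin(x_c\pm x_d)\equiv0
\]
for all distinct $a,b,c,d\ge2$ and all signs. Hence, of any two disjoint pairs among $x_2,\dots,x_6$, one consists of two constants in $\pi\Z$, or of two constants in $\frac\pi2+\pi\Z$. This forces four of the five, say $x_3,\dots,x_6$, to lie in the same one of these two sets.

Take $k=2$ in \eqref{H} and change the signs of $x_2$ and $x_3$. This exchanges $A$ and $A'$, so
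\[
(1-\cos\sigma_2)\frac A{(1-A)^2}=(1-\cos(\sigma_2-2x_3))\frac{A'}{(1-A')^2}.
\]
If $x_3\in\frac\pi2+\pi\Z$, exactly one side vanishes. Thus $x_3,\dots,x_6\in\pi\Z$, and either $\sigma_2\in2\pi\Z$ or $A=A'$. In the latter case $x_2\in\pi\Z$ as well. Among five multiples of $\pi$ some four have sum in $2\pi\Z$, so we may assume $\sigma_2\in2\pi\Z$ in any case.

Then $w_2=q$ and $H=(1-q^2)(1-A')$, while $w_j^2=A'$ for $j\ge3$. The formula for $f_1$ gives $\prod_{j\ge3}(1-w_j)=(1-A')^2$. So $u_3,\dots,u_6$ are $v,v,-v,-v$ with $v^2=q$, and the line lies in $W\F_2$.

\medskip\noindent\textbf{Case $m=0$.}
Choose a frame in which $q$ is constant, and put $t_k=\ord w_k$. Then $0<t_k<2n_1$, $\ord(u_k/u_1)=2n_1-t_k$, and $\sum t_k=4n_1$. By \eqref{f}, $f_1$ has order $0$, so it is the constant $-1/(q(1-q))$, and
\begin{equation}\label{Hsq}
H^2=\prod_{j\ge2}(1-w_j).
\end{equation}
That constant is negative, which forces $q=e^{\pm i\pi/3}$ and $f_1=-1$. Replacing $(x,t)$ by $(-x,-t)$ if necessary, take $q=e^{i\pi/3}$. Now $r_1=q^{\pm1}$ and $\ord r_k=\pm t_k$. Letting $s\to0$ in \eqref{rr} gives $1/(1-r_1)=1-q$, that is, $2U_1-\eta_1-\eta_2=(1-2q)(\eta_1-\eta_2)$. Since $\eta_1+\eta_2=(e_1-e_5)/(1-q)$, we obtain
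\begin{equation}\label{Hlin}
H=1+qu_1^{-2}+\frac1{1-2q}\sum_{k\ge2}\Big(qw_k-\frac{u_k}{u_1}\Big).
\end{equation}
In particular $r_k$ is rational in $s$. As $f_k$ is a Laurent polynomial, $r_k$ is a constant times $s^{\pm t_k}$. By \eqref{rr},
\[
H\,(r_1-r_k)=(1-q)(1-r_1)(1-r_k)(1-w_k)(1-u_k/u_1).
\]
The zeros of $r_1-r_k$ form a coset of the group of $t_k$-th roots of unity, and none of them is a zero of $1-r_k$. Any of them that is a zero of $1-w_k$ is a simple one, and is also a zero of $H$ by \eqref{Hsq}. So all of them are zeros of $1-u_k/u_1$, whence $t_k$ divides $2n_1-t_k$.

The five integers $p_k=2n_1/t_k\ge2$ satisfy $\sum1/p_k=2$. Up to order, they are
\[
(6,3,2,2,2),\qquad(4,4,2,2,2)\qquad\text{or}\qquad(3,3,3,2,2).
\]
Comparing \eqref{Hsq} and \eqref{Hlin} in order $\min t_k$, we see that the $w_k$ of least order add up to zero. This excludes the first solution.

For the second, $w_3=-w_2$ and $H^2=(1-w_2^2)(1-w_4)(1-w_5)(1-w_6)$. These four binomials have the same degree, so they coincide in pairs, say $w_4=w_2^2$ and $w_5=w_6$. Compare $H=(1-w_4)(1-w_5)$ with \eqref{Hlin}. Order $2n_1$ gives $u_4u_5=1/q$. Order $n_1$ gives $(1-q)/u_4+1/u_5=u_4+2u_5$, and hence $u_5^2=q$. Finally $u_1=u_4u_2^{-2}$. This is $\F_3$.

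For the third, $(u_2,u_3,u_4)=(v,\omega v,\omega^2v)$ up to order, and $H^2=(1-w_2^3)(1-w_5)(1-w_6)$. The $2n_1$ zeros of $1-w_2^3$ are simple, so $w_6=-w_5$, $w_5^2=w_2^3$ and $H=1-w_5^2$. Order $2n_1$ in \eqref{Hlin} gives $u_5^2=-1/q=\omega$, and then $u_1v^3=\omega$. This is $\F_4$.

\subsection{Lines on which $\Delta$ changes sign}

Now $P$ is irreducible over $\C(s)$. On an arc where $\Delta<0$ the function $\Lambda$ is real, so $\Lambda=\pm1$ identically. We work in standard position, and show that the $u_k$ form three pairs $(v,-v)$, so that the line lies in $W\F_1$. Put
\[
K=\eta_1+\eta_2=\frac{e_1-e_5}{1-q},\qquad L=-\eta_1\eta_2=1-\frac{e_2-e_4}{1-q}.
\]
By irreducibility, $K$ and $L$ are not both constant. Also $d_5>0$: otherwise only $u_6$ varies, and $r_6$ is a constant with $r_6(0)=1$, which forces $\eta_1=\eta_2$.

\medskip\noindent\textbf{Step 1: if $d_1<0$, then $d_1=d_2$.}
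Suppose that $d_1=-a<0$ and $d_1<d_2$. By \eqref{std}, $\ord K=-a$ and $\ord L>-2a$. So we may take $\ord y_1=a>\ord y_2\ge0$. For $y=y_j$, of order $\lambda$, put $a_k^\pm=\ord(1-u_ky^{\pm1})$. Then $\sum(a_k^+-a_k^-)=6\lambda$, and $a_k^\pm=\min(0,d_k\pm\lambda)$ unless $d_k\pm\lambda=0$. Hence
\[
\sum_kd_k(a_k^++a_k^-)=\sum_{k,\pm}(d_k\pm\lambda)a_k^\pm-6\lambda^2=\sum_{k,\pm}\min(0,d_k\pm\lambda)^2-6\lambda^2.
\]
The derivative of the right side in $\lambda$ is $-2h(\lambda)$, where $h(\lambda)=\sum\sgn(d_k)\min(|d_k|,\lambda)$. So $\ord\Lambda=-2\int_{\ord y_2}^ah$. If $\lambda\le d_4$, three summands of $h$ equal $\lambda$ and the others are at least $-\lambda$. If $\lambda>d_4$, the first four add up to at least $d_1+\dots+d_4\ge0$. Thus $h\ge0$, and $h(a)>0$ because $d_2>-a$ and $d_5>0$. So $\ord\Lambda<0$, a contradiction.

From now on, if $d_1<0$ we write $d_1=d_2=-a$. Then $d_3+d_4\ge2a$. The excluded direction is $d_3=\dots=d_6=a$.

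\medskip\noindent\textbf{Step 2: we may assume that $K$ is a Laurent polynomial.}
Suppose that $q=1$ and $e_1\ne e_5$ at some $s_0$. There one root, say $\eta_1$, has a simple pole, and the other is holomorphic. Since $r_k=(1-q)(U_k-\eta_1)^2/P(U_k)$ and $\Lambda$ is constant, \eqref{Pid} gives
\[
M+\sum(d_j+d_k)=0,
\]
summed over the pairs $j<k$ with $u_ju_k=1$ at $s_0$. This is impossible if $d_1\ge0$. If $d_1<0$ and $d_3\ge a$, the only possible negative summand is $-2a>-M$. If $d_3<a$, the possible negative summands come from the pairs $12$, $13$, $23$, and their total is $2d_3-4a\ge-2d_4\ge-M$. So equality holds throughout. Then $d_4=d_5=d_6=M/2$, so that $x_4,x_5,x_6$ are constant, and $u_1=u_2=u_3=\pm1$ at $s_0$. The conditions on $s_0$ now imply
\[
x_4+x_5+x_6\in\pi\Z,\qquad\sin x_4+\sin x_5+\sin x_6\ne0.
\]
An even sign change of the constants $x_4,x_5,x_6$ keeps the line in standard position, and one such change violates these conditions. Indeed, if the first holds for all four changes, then $x_4,x_5,x_6$ are multiples of $\pi/2$ of which none or two are odd, and the sines can be made to cancel. We make that change.

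\medskip\noindent\textbf{Step 3: vanishing sums.}
The terms of $K$ of order at most $0$ are those of $e_1$, since $\ord e_5\ge d_5>0$ and $M+d_1>0$. As $K$ is real on the circle,
\[
K=\kappa+\sum_{d_k<0}U_k,\qquad\text{where }\kappa=\sum_{d_k=0}u_k\text{ is real}.
\]
On the circle $e_5=q\bar e_1$, and therefore
\begin{equation}\label{E}
E=q\bar E,\qquad\text{where }E=e_1-K=\sum_{d_k>0}u_k-\sum_{d_k<0}u_k^{-1}.
\end{equation}
So $E$ has a term of order $j$ only if it has one of order $M-j$. We draw two consequences.
\begin{itemize}
\item[(a)] The summands of $E$ of any order less than $M-d_6$ cancel. This applies to all orders less than $d_5$.
\item[(b)] If $d_1+\dots+d_4>0$, then either $E=0$, or $d_6>d_5$, $E=u_6$ and $u_6=u_1u_2u_3u_4u_5$. In the latter case we call $u_6$ \textit{single}.
\end{itemize}
By \cite[Theorem 6]{CJ}, a minimal vanishing sum of at most six monomials is a \textit{pair} $(v,-v)$, a \textit{triple} $(v,\omega v,\omega^2v)$, a \textit{quintuple} $v(1,\zeta,\dots,\zeta^4)$, or a \textit{sextuple} $v(\zeta,\zeta^2,\zeta^3,\zeta^4,-\omega,-\omega^2)$, where $\zeta=e^{2\pi i/5}$.

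Define $S_j$ by $S_j(y+y^{-1})=y^j+y^{-j}$, so that $\log(1-u\eta+u^2)=-\sum_{j\ge1}S_j(\eta)u^j/j$. Put $Q_j=(S_j(\eta_1)-S_j(\eta_2))/(\eta_1-\eta_2)$. Then
\[
Q_1=1,\qquad Q_2=K,\qquad Q_3=K^2+L-3,\qquad Q_4=K(K^2+2L-4).
\]
If $K$ and $L$ are finite at $s=0$, the constancy of $\Lambda$ says that
\begin{equation}\label{ser}
\sum_{d_k\ne0}d_k\sum_{j\ge1}\frac{Q_j}j\,u_k^{\,j\sgn d_k}=0.
\end{equation}
A pair of order $d>0$ contributes $dKv^2+o(v^2)$ to this series, and nothing if $K=0$. A triple contributes $dQ_3v^3+o(v^3)$, and a single $u_6$ contributes $d_6u_6+o(u_6)$.

\medskip\noindent\textbf{Step 4: the case $d_1\ge0$.}
Here $K=\kappa$, so $L$ is not constant, and \eqref{ser} applies. We argue by the number of constant $u_k$. If it is at most three, (b) applies.

\textit{Four constants.} The lowest terms of \eqref{ser} give $u_6=-u_5$, and then $\kappa=0$. So the constants form two pairs, as required.

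\textit{Three constants.} Let $\gamma=u_1u_2u_3$. If $\gamma=\pm1$, then $\gamma$ is a root of $\prod_{k\le3}(X-u_k)=X^3-\kappa X^2+\gamma\kappa X-\gamma$, and the other two roots have product $1$, which is not allowed. So $\gamma$ is not real. A pair with $u_6=-\gamma v^2$ single gives $\kappa=2\gamma$ in \eqref{ser}, a contradiction. A triple gives
\[
1=r_4r_5r_6=\frac{S_3(U_4)-S_3(\eta_1)}{S_3(U_4)-S_3(\eta_2)},
\]
so $Q_3=0$ and $L$ is constant, again a contradiction.

\textit{Two constants.} Since $u_1+u_2$ is real and $u_1u_2\ne1$, we have $u_2=-u_1$. If the others form two pairs, we are done. Otherwise we have a triple with $u_6=-u_1^2v^3$ single. Here $Q_3(0)=u_1^2-2$, while \eqref{ser} requires $Q_3(0)=3u_1^2$. So $u_1u_2=1$, a contradiction.

\textit{One constant.} Here $\kappa=\pm1$, $Q_3(0)=-1$ and $Q_4(0)=-\kappa$. A quintuple gives $e_2=e_4=0$, so $L=1$. A pair and a triple, of orders $d$ and $d'$, cancel in \eqref{ser} only if both $2d=3d'$ and $d=d'$. For two pairs with $u_6$ single, the lowest terms force the pairs to be $(v,-v,iv,-iv)$, of some order $d$. Then $dQ_4(0)v^4+4du_6=0$, which fails in absolute value. So this case does not occur.

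\textit{No constants.} Here $K=0$ and $Q_3(0)=-2$. Two triples, or a quintuple with $u_6$ single, give $e_2=e_4=0$ and $L=1$. For a sextuple $\sum u_k^3=-3v^3$, and this term survives in \eqref{ser}. For a pair and a triple with $u_6$ single, the leading term of the triple survives. Only three pairs remain.

\medskip\noindent\textbf{Step 5: the case $d_1=d_2=-a<0$.}
Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the elementary symmetric functions of $u_4,u_5,u_6$.

\textit{Suppose $d_3<0$.} Then $d_4>a$, so by (a) the monomials $u_1,u_2,u_3$ form a triple, and $K=0$. Put $\tau=u_1^{-3}$. By \eqref{std}, $d_4\ge3a$, so the numbers $c_k=(u_k/\tau)(0)$, $k\ge4$, are zero or roots of unity. Let $c$ be their sum. We have
\[
\epsilon_2=\tau\epsilon_1,\qquad q=\epsilon_3/\tau,\qquad L=1-\frac{\epsilon_2-\epsilon_1/\tau}{1-q},\qquad L(0)=1+c,
\]
where the first equality expresses $K=0$. The coefficient of $\tau$ in \eqref{ser} is $-a(c-2)+3ac$, so $c=-1$. Thus the first two symmetric functions of $c_4,c_5,c_6$ both equal $-1$. If $c_6=0$, then $c_4,c_5$ are the roots of $X^2+X-1$, which is impossible. So all three have modulus $1$, and their product is $1$. Then $\epsilon_1=-\tau$, $\epsilon_2=-\tau^2$, $q=\tau^2$ and $L=0$, a contradiction.

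\textit{Suppose $d_3=0$.} Then $d_4\ge2a$, $u_2=-u_1$ by (a), and $K=\kappa=u_3=\pm1$. Put $\tau=1/u_1$ and $c=(\epsilon_1/\tau^2)(0)$. We find
\[
L=\frac{(1+\tau^{-2})(1-\kappa\epsilon_1-\epsilon_2+\kappa\epsilon_3)}{1-q}=\tau^{-2}+1-\kappa c+o(1),\qquad\eta_{1,2}=\pm\frac1\tau+\frac\kappa2+o(1).
\]
Hence $\eta_{1,2}^2-U_1^2=\kappa\eta_{1,2}+L-U_1^2=\pm\kappa/\tau-\frac12-\kappa c+o(1)$, and
\[
r_1r_2=-\big(1-(\kappa+2c)\tau+o(\tau)\big),\qquad r_k=1-2u_k/\tau+o(\tau)\quad(k\ge4).
\]
The coefficient of $\tau$ in $\log\Lambda$ is $a(\kappa-2c)$. It cannot vanish, since $c$ is an algebraic integer.

\textit{Thus $d_3>0$.} Then $K=U_1+U_2$, which gives $r_1r_2=1$. If $d_3<a$, then $u_3$ is the only summand of $E$ of its order, contrary to (a). Four possibilities are left.

(1) $d_3>a$. By (a), $u_2=-u_1$, so $\eta_1=-\eta_2=\pm u_1(1+o(1))$. By (b), either $u_3,\dots,u_6$ form two pairs and we are done, or we have a triple with $u_6=-u_1^2v^3$ single. In the latter case $u_k\eta_1\to0$ for $k\ge3$, and the lowest terms of $-\frac12\log\Lambda$ are $d_3v^3\eta_1^3+d_6u_6\eta_1$. They do not cancel, because $d_6>d_3$.

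(2) $d_3=a<d_4$. Put $\tau=u_3$. By (a), $\{u_1^{-1},u_2^{-1}\}=\{-\omega\tau,-\omega^2\tau\}$. So $K=U_3$ and $r_3=\eta_2/\eta_1$. By \eqref{Pid}, $\tau^2\eta_1\eta_2=\tau^2P(U_3)/(1-q)=1+o(\tau^2)$, while $\tau(\eta_1+\eta_2)=1+\tau^2$. Therefore
\[
\tau\eta_{1,2}=e^{\mp i\psi}+o(\tau^2),\qquad\psi=\frac\pi3-\frac{\tau^2}{\sqrt3}.
\]
With $v_k=u_k/\tau$, the constancy of $\Lambda$ becomes
\[
\sum_{k\ge4}d_k\sum_{j\ge1}\frac{\sin(j\pi/3)}j\,v_k^j=\frac{a\tau^2}{\sqrt3}+o(\tau^2).
\]
If $u_4,u_5,u_6$ form a triple, the left side is zero. Otherwise (b) gives $v_5=-v_4$ and $v_6=-v_4^2$, and the left side begins with $-\frac{\sqrt3}2(\ord v_4)\,v_4^2$. The orders agree only if $\ord v_4=a$, and then the absolute values of the coefficients differ. So this case does not occur.

(3) $d_3=d_4=a<d_5$. By (a), $u_3+u_4=u_1^{-1}+u_2^{-1}$. As no $u_ju_k$ equals $1$, this forces $u_2=-u_1$ and $u_4=-u_3$. Now \eqref{E} reads $u_5+u_6=(u_1u_3)^2(u_5+u_6)$. Since $u_1u_3\ne1$ and $u_1u_4\ne1$, we get $u_6=-u_5$, as required.

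(4) $d_3=d_4=d_5=a<d_6$. In order $a$, equation \eqref{E} reads $u_3+u_4+u_5=u_1^{-1}+u_2^{-1}+q/u_6$. On the circle, the two sides are sums of three numbers of modulus one with equal products. By conjugation their second symmetric functions agree too, so the summands coincide up to order. Then some $u_1u_k=1$, a contradiction.

This completes the proof of Theorem~\ref{lines}.\qed

\begin{proof}[Proof of Theorem~\ref{poly}]
Suppose that the volume is a polynomial. By \eqref{len} and Proposition~\ref{lengths}, $\Lambda=e^{ip(t)}$ for a real polynomial $p$. As $\Lambda$ is algebraic in $s$, this identity continues along the whole line, and $|\Lambda|=1$ there. So the line is admissible, and Theorem~\ref{lines} and Proposition~\ref{fam} apply. Conversely, each of the three operations changes the volume at most by a sign and an affine function of the angles. A segment covered by the finitely many images of the rows of Table~\ref{tab} has a subsegment in one of them, and the volume is analytic.
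\end{proof}

\subsection{Rational spherical tetrahedra: finitely many sporadic instances}

We write $\TT$ additively. The Galois conjugates of a torsion point $p$ are the points $jp$, with $j$ prime to the order of $p$. Conjugates of a regular point are regular.

\begin{prop}\label{fin}
Outside $W\F_1\cup\dots\cup W\F_4$, only finitely many rational tetrahedra have $b=0$ at all their Galois conjugates. Outside $W\F_2\cup W\F_3\cup W\F_4$, only finitely many have $\Delta>0$ at all their Galois conjugates.
\end{prop}

\begin{proof}
Suppose that one of these sets is infinite. Among the torsion cosets containing infinitely many of its points, choose $p+\TT'$ of least dimension. Write these points as $p+h_i$, and let $m$ be the order of $p$.

Let $\xi$ be a non-trivial character of $\TT'$. By minimality, $\xi(h_i)$ takes each value only finitely often, so its order $N_i$ tends to infinity. The trace of a root of unity from the field it generates over $\Q(e^{2\pi i/m})$ is zero or a root of unity. Hence the average of $\xi(jh_i)$ over the conjugations with $j\equiv1\pmod m$ has modulus at most $\phi(m)/\phi(N_i)$, where $\phi$ is Euler's function. By Weyl's criterion, the conjugates $p+jh_i$ are dense in $p+\TT'$.

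In the first case $b$ therefore vanishes on the regular part of this coset. In the second, $\Delta\ge0$ on it. Either way, a line in the coset through $p+h_1$ is admissible, and Theorem~\ref{lines} places $p+h_1$ in one of the excluded sets.
\end{proof}

\section{Reassembling rational tetrahedra into lunes}

It remains to relate $b$ to scissors congruence. The following is an explicit form of the method of Dupont and Sah \cite{DS}.

\begin{prop}\label{crit}
A rational tetrahedron is rectifiable if and only if $b$ vanishes at all its Galois conjugates. Under Conjecture~\ref{ram}, this is also equivalent to its volume being rational.
\end{prop}

Identify the complex sphere $\{g\in\C^4:g\cdot g=1\}$ with $SL_2(\C)$, so that $\Sp^3=SU(2)$ and left translations belong to $SO_4(\C)$. Let $X$ be the set of quadruples $g=(g_1,\dots,g_4)$ of its points whose Gram matrix has no zero principal minor. It is a connected complex manifold. We view $g$ as the list of vertices of a complex tetrahedron.

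\begin{lemma}\label{coc}
The function $B$ defines a bounded alternating function on $X$, with $B(hg)=\det(h)B(g)$ for $h\in O_4(\C)$. Whenever all the quadruples involved lie in $X$,
\begin{gather*}
B(g_1,g_2,g_3,g_4)=B(g_1,g_0,g_3,g_4)+B(g_0,g_2,g_3,g_4)\quad\text{if }g_0\in\C g_1+\C g_2,\\
\sum_{j=0}^4(-1)^jB(g_0,\dots,\widehat{g_j},\dots,g_4)=0.
\end{gather*}
\end{lemma}

\begin{proof}
Continue $e^{i\theta_{ij}}$, $e^{i\ell_{ij}}$, $u_k$ and $\eta_j$ analytically from the positively oriented real tetrahedra. They become single-valued on a connected finite cover of $X$, on which $B$ is thus defined. For each edge, $\cos\ell$ and $\det(g)\sin\ell\cot\theta$ are polynomials in the Gram matrix of $g$. So $g$ determines $(e^{2i\theta},e^{i\ell})$ up to simultaneous inversion, and the form \eqref{dB} descends to $X$. Then $B$ differs from its average over the fibres by a constant, and descends too. The same description shows that $dB$ is alternating and is multiplied by $\det h$ under $h\in O_4(\C)$.

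When a real tetrahedron is cut in two through an edge, or into four from an interior point, lengths add up along subdivided edges and dihedral angles add up modulo $\pi$ around edges. These relations continue analytically. By \eqref{dB}, each asserted identity therefore holds up to a constant, since its configuration space is connected.

Now $B=0$ on positively oriented real tetrahedra, by Proposition~\ref{b}. This proves the first displayed identity. Applying it twice gives $B(g_0,g_2,g_3,g_4)+B(g_2,g_0,g_3,g_4)=0$. So $B$ vanishes on all real quadruples, and the other constants are zero as well.
\end{proof}

Let $\mathcal P(\Sp^3)$ be the scissors congruence group. We use the following known results; see \cite{Dupont}, and \cite{BBD} for (II).
\begin{itemize}
\item[(I)] Taking the oriented geodesic tetrahedra of a homogeneous $3$-cycle in general position maps $H_3(SU(2))$ onto the kernel of the Dehn invariant in $\mathcal P(\Sp^3)/\Z[\Sp^3]$. The function $\Vol/2\pi^2$ corresponds to $\pm\hat c$.
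\item[(II)] The map $H_3(SU(2))\to H_3(SL_2(\C))$ is injective, and $\mathcal P(\Sp^3)$ is torsion-free.
\item[(III)] The continuous cohomology $H^3_c(SL_2(\C);\R)$ is spanned by one class $\beta$. A class $z\in H_3(SL_2(\overline\Q))$ is torsion if $\beta(\sigma z)=0$ for all $\sigma\in\operatorname{Aut}\C$ (Borel).
\item[(IV)] Polytopes with the same class in $\mathcal P(\Sp^3)$ are scissors congruent (Zylev).
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{crit}]
For $\sigma\in\operatorname{Aut}\C$ and a tetrahedron $T$ with positively oriented vertices $g$, put $I_\sigma(T)=B(\sigma g)$. By Lemma~\ref{coc}, $I_\sigma$ is invariant under isometries and additive when a tetrahedron is cut in two. It is then additive under every dissection of a tetrahedron into tetrahedra, by central projection and \cite{LR}. So it extends to $\mathcal P(\Sp^3)$. The normals to the faces of $\sigma g$ have Gram matrix $\sigma G$, up to the choice of their signs. Hence, for rational $T$, the number $|I_\sigma(T)|$ is the value of $b$ at the corresponding Galois conjugate.

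A lune with rational angle is a union of rational tetrahedra from row 2, and so is $\Sp^3$. These have $\Delta=16\sin^2\alpha_{12}\sin^2\alpha_{34}$, all of whose conjugates are positive. So $I_\sigma$ vanishes on them, and the condition is necessary.

Now let $T$ be any rational tetrahedron. By (I), it is represented by a cycle $z$ of $SU(2)$ with all simplices in $X$. Once the combinatorics of $z$ and of the required dissections is fixed, this is a first-order statement over the reals with algebraic parameters. By Tarski's principle we may take $z$ with algebraic coordinates. We have $B(\sigma z)=I_\sigma(T)$.

We claim that $B=c\beta$ on all cycles of $SL_2(\C)$ with simplices in $X$, for one constant $c$. Take a probability measure on $SL_2(\C)$ with continuous, compactly supported density. Let $\tilde B(g)$ be the mean of $B(g_1h_1,\dots,g_4h_4)$ over independent random $h_j$. By Lemma~\ref{coc} this is a continuous invariant cocycle, so its class is $c\beta$ for some $c$. On $X$, the usual prism decomposition shows that $\tilde B-B$ is the coboundary of the invariant cochain given by the mean of
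\[
\sum_{j=1}^3(-1)^{j-1}B(g_1,\dots,g_j,g_jh_j,\dots,g_3h_3).
\]
All quadruples in that computation lie in $X$ for almost all $h_j$. This proves the claim, and so $I_\sigma(T)=c\,\beta(\sigma z)$. By Proposition~\ref{fin} some rational tetrahedron has $I_\sigma\ne0$ for some $\sigma$, so $c\ne0$.

If $b$ vanishes at all conjugates of $T$, then $z$ is torsion in $H_3(SL_2(\overline\Q))$ by (III). If $\Vol T$ is rational, the same follows from (I) and Conjecture~\ref{ram}. In either case (II) gives $m[T]=k[\Sp^3]$ for some integers $m>k>0$. By (II) and (IV), $T$ is scissors congruent to the lune of angle $2\pi k/m$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{vol}]
Let $T$ have rational angles and rational edge lengths. If all edges equal $\pi/2$, then $\det G=1$. Otherwise, for some edge, $\sqrt{\det G}=C_{kl}\tan\ell_{ij}/\sin\theta_{ij}$ lies in a real cyclotomic field. In both cases $\Delta>0$ at all conjugates, and $T$ is rectifiable by Propositions~\ref{b} and \ref{crit}. Equivalence preserves the rationality of edge lengths, so Theorem~\ref{main}(ii) follows from Propositions~\ref{fam} and \ref{fin}.

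The torsion points of $W\F_1$ are permuted by Galois conjugation, and $b$ vanishes at the regular ones. So the rational tetrahedra equivalent to row 1 are rectifiable too. The rest of Theorem~\ref{main}(i), and Theorem~\ref{vol}, follow from Propositions~\ref{fin} and \ref{crit}.
\end{proof}

Kolpakov and Robins \cite[\S3]{KR} ask whether two particular tetrahedra of volume $\pi^2/162$ are scissors congruent. These are row 3b with $t=\pi/36$ and row 2 with $\alpha=\beta=\pi/9$. Both are scissors congruent to the lune of angle $\pi/162$, so the answer is yes. The following problem remains open.

\begin{quest}
What is the complete list of the finitely many exceptions in Theorem~\ref{main}?
\end{quest}

\end{document}
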